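\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clconv}{\operatorname{cl\,conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\viol}{\operatorname{viol}}

\title{Convexification beyond rank one for quadratic optimization problems with step function penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
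We study the closed convex hull of the epigraph of a convex quadratic function of $n$ variables with sign indicators. Choi, Cepeda, G\'omez and Han described this hull for functions of rank one. For every rank $k$ and every $r\le k$, we give explicit conic quadratic inequalities that describe the hull within a factor $k/r$, and an algorithm that generates cuts of this quality in time $n^r$ times a polynomial. The case $k=r=1$ is their theorem, whereas their rank-one relaxation has an unbounded gap already for $n=2$. We then show that the trade-off is essentially optimal. Every semidefinite formulation with factor $\rho$ needs size $n^{\Omega(k/\rho)}$. Under standard complexity assumptions, no polynomial-time algorithm attains a factor $o(k)$, and the exponent $k/\rho$ of our running time cannot be lowered to $(k/\rho)^{1-\varepsilon}$.
\end{abstract}

\section{Introduction}
Let $Q\in\R^{n\times n}$ be positive semidefinite and let $q(x)=x^\top Qx$. A step function penalty charges a fixed cost according to the sign of a variable. Such penalties appear in support vector machines with the 0--1 loss, and they lead to problems
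\begin{equation}\label{eq:problem}
\min\ t+a^\top x+c^\top z\quad\text{s.t.}\quad (x,z,t)\in\X_Q,\ \ (x,z)\in\mathcal F,
\end{equation}
where $\mathcal F$ collects side constraints and
\[
\X_Q=\{(x,z,t)\in\R^n\times\{0,1\}^n\times\R:\ t\ge q(x),\ x_iz_i\ge0,\ x_i(1-z_i)\le0\ \ \forall i\}.
\]
The main theorem of Choi, Cepeda, G\'omez and Han \cite[Theorem 1]{CCGH} concerns $Q=dd^\top$. It states that $\clconv(\X_Q)$ is given by $z\in[0,1]^n$ and
\begin{equation}\label{eq:rankone}
t\ge\frac{(d^\top x)_+^2}{\min\{1,\sum_{d_i>0}z_i+\sum_{d_i<0}(1-z_i)\}}
+\frac{(d^\top x)_-^2}{\min\{1,\sum_{d_i<0}z_i+\sum_{d_i>0}(1-z_i)\}}.
\end{equation}
For a general matrix they impose \eqref{eq:rankone} for many vectors $d$ at once, through a matrix variable. No bound on the distance from that relaxation to the hull is given.

Optimization over $\X_Q$ is NP-hard, so a tractable extension of \eqref{eq:rankone} to all ranks has to lose something. We measure the loss as follows. For $\rho\ge1$, a convex set $\Rel\supseteq\X_Q$ is a \emph{$\rho$-relaxation} if
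\[
(x,z,t)\in\Rel\quad\Longrightarrow\quad(x,z,\rho t)\in\clconv(\X_Q).
\]
A closed $1$-relaxation is the hull. If $a=0$ and $c\ge0$, a $\rho$-relaxation gives at least $1/\rho$ times the lower bound on \eqref{eq:problem} that the hull gives, whatever constraints are placed on $(x,z)$.

\paragraph{Contributions and outline}
We determine how the attainable factor depends on the rank $k$ and on the computational effort.
\begin{itemize}
\item For every $Q$ of rank at most $k$ and every $r\in\{1,\dots,k\}$ we give an explicit $(k/r)$-relaxation (Theorem~\ref{thm:main}). For $k=1$ it is \eqref{eq:rankone}. The factor does not depend on $n$ or on the conditioning of $Q$.
\item Cuts that attain this factor can be found in time $n^r$ times a fixed polynomial (Theorem~\ref{thm:sep}). Hence, for each fixed $\varepsilon>0$, the factor $\max\{1,\varepsilon k\}$ is attainable in polynomial time, with no restriction on the rank.
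\item Under standard assumptions, a factor $o(k)$ is not attainable in polynomial time, and the exponent $r$ cannot be lowered to $r^{1-\varepsilon}$ (Theorem~\ref{thm:time}).
\item With no assumption, a semidefinite $\rho$-relaxation needs size $n^{\Omega(k/\rho)}$ (Theorem~\ref{thm:size}).
\end{itemize}
We review earlier work in \S\ref{sec:background}, derive the relaxation in \S\ref{sec:hull}, and give the algorithm in \S\ref{sec:sep}. The lower bounds are in \S\ref{sec:lower}, with their combinatorial parts in the appendices. We conclude in \S\ref{sec:conclusions}.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, $c(S)=\sum_{i\in S}c_i$, and $\one_S$ for the indicator vector of $S$. The positive and negative parts of a number are $(\cdot)_+$ and $(\cdot)_-$. A nonnegative number divided by zero is $+\infty$, except that $0/0=0$. The convex envelope is
\[
\phi(x,z)=\inf\{t:(x,z,t)\in\clconv(\X_Q)\}.
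\]
For $\sigma\in\{-1,1\}^n$, let $z_i^\sigma=z_i$ if $\sigma_i=1$ and $z_i^\sigma=1-z_i$ if $\sigma_i=-1$. When $\sigma$ is fixed and $S\subseteq[n]$, we put
\[
C_S=\{x\in\R^n:\sigma_ix_i\le0\ \text{ for all } i\notin S\}.
\]

\section{Background}\label{sec:background}

\paragraph{Exact convexification}
Most earlier work treats the constraints $x_i(1-z_i)=0$. Rank-one hulls for them were obtained in \cite{AG} and extended in \cite{WGK,SK}. Wei et al.\ \cite{WAGK} reduce the hull for a general matrix to a polytope that may be exponentially complex. Han and G\'omez \cite{HG} give exact formulations of size $n^{O(k)}$ in rank $k$, also for nonnegative variables. Choi et al.\ \cite{DD} obtain exact formulations from decision diagrams, of polynomial size for fixed rank and for certain sparse matrices. The method of \cite{HG} adapts to sign indicators, so we do not regard the exact endpoint $r=k$ of Theorem~\ref{thm:main} as new. These exact results give no polynomial bound for general matrices of growing rank.

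\paragraph{Approximation}
Askari, d'Aspremont and El Ghaoui \cite{ADE} bound the duality gap of sparse programs in terms of the rank of the data. That is a statement about optimal values of regularized problems, and it does not describe a hull. Our inequalities combine disjunctive programming \cite{CS} with enumeration of the few most expensive items, an idea familiar from the knapsack problem \cite{Sahni,Bienstock}. Running the ellipsoid method with an approximate oracle is also a known device \cite{CV}.

\paragraph{Lower bounds}
We use two deep results as black boxes: the PCP theorem of Dinur \cite{Dinur}, and the theorem of Lee, Raghavendra and Steurer \cite{LRS} on positive semidefinite rank. The closest hardness result we know is that of Manurangsi \cite{Man}, who proves tight conditional time bounds for approximating parameterized exact cover within any constant. We need a gap that is arbitrarily large compared with the parameter, so we give different reductions. Other borrowed ideas are credited where they are used.

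\section{Convexification for arbitrary rank}\label{sec:hull}

Fix $r\ge1$, a sign vector $\sigma$, and a linear order $\prec$ on $[n]$. Throughout, $R$ ranges over the subsets of $[n]$ with at most $r$ elements, including the empty set. Put
\[
R^+=\begin{cases}R&\text{if }|R|<r,\\ R\cup\{i:\ j\prec i\text{ for all }j\in R\}&\text{if }|R|=r.\end{cases}
\]
Let $\Pc^r_{\sigma,\prec}$ be the set of $(x,z,t)\in\R^n\times[0,1]^n\times\R$ for which the following system in $(x^R,t_R,\lambda_R)$ is solvable:
\begin{subequations}\label{eq:system}
\begin{align}
&Qx=\sum_RQx^R,\qquad t\ge\sum_Rt_R,\\
&q(x^R)\le t_R\lambda_R,\qquad t_R,\lambda_R\ge0,\qquad x^R\in C_{R^+}&&\text{for all }R,\\
&\sum_R\lambda_R=1,\qquad\sum_{R\ni i}\lambda_R\le z_i^\sigma&&\text{for all }i\in[n].
\end{align}
\end{subequations}
The system has at most $n^r+1$ rotated second-order cones. It branches on the first $r$ indices with $z_i^\sigma=1$, and it drops the sign restrictions on all later indices. Our relaxation is
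\[
\Rel^r_Q=\bigcap_{\sigma,\prec}\Pc^r_{\sigma,\prec}.
\]

\begin{proposition}[Validity]\label{prop:valid}
Each set $\Pc^r_{\sigma,\prec}$ is closed and convex and contains $\X_Q$.
\end{proposition}
\begin{proof}
Convexity is clear. The system can be written in terms of $y^R=Q^{1/2}x^R$, which ranges over the closed polyhedral cone $Q^{1/2}C_{R^+}$. The variables $(y^R,t_R,\lambda_R)$ are bounded when $t$ is bounded, so the projection is closed.

Let $(x,z,t)\in\X_Q$ and write $z^\sigma=\one_S$. The sign constraints give $x\in C_S$. Let $R$ consist of the first $\min\{r,|S|\}$ elements of $S$, so that $R\subseteq S\subseteq R^+$. Take $(x^R,t_R,\lambda_R)=(x,t,1)$ and set all other variables to zero.
\end{proof}

To compare $\Rel^r_Q$ with the hull, we consider inequalities
\begin{equation}\label{eq:cut}
t\ge\ell(x,z):=2w^\top Qx-c_0-c^\top z^\sigma,\qquad w\in\R^n,\ \ c_0\in\R,\ \ c\in\R^n_+.
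\end{equation}
Given $w$ and $\sigma$, define
\[
h(S)=\max\{2w^\top Qx-q(x):x\in C_S\}.
\]
This is the squared norm of the projection of $Q^{1/2}w$ onto the cone $Q^{1/2}C_S$. So the maximum is attained, and $0\le h(S)\le h([n])=q(w)$.

\begin{lemma}\label{lem:dual}
The set $\clconv(\X_Q)$ is described by $z\in[0,1]^n$ and the valid inequalities of the form \eqref{eq:cut}. Such an inequality is valid if and only if $h(S)\le c_0+c(S)$ for all $S\subseteq[n]$.
\end{lemma}
\begin{proof}
Let $\gamma t\ge a^\top x+\beta^\top z+\beta_0$ be valid for $\X_Q$. Then $\gamma\ge0$. Every $x\in\R^n$ is feasible with $t=q(x)$ and a suitable $z$, so $a$ is orthogonal to $\ker Q$. For the same reason, $\gamma=0$ forces $a=0$. In that case the inequality holds on $[0,1]^n$, because $x=0$ is feasible with every binary $z$. If $\gamma>0$, scale to $\gamma=1$ and write $a=2Qw$. We reach the form \eqref{eq:cut} by taking
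\begin{equation}\label{eq:convert}
c_i=|\beta_i|,\qquad c_0=-\beta_0-\sum_i(\beta_i)_+,\qquad \sigma_i=1\iff\beta_i\le0.
\end{equation}

A point of $\X_Q$ with $z^\sigma=\one_S$ has $x\in C_S$, so the stated condition is sufficient. Conversely, let $x\in C_S$ and $S'=\{i:\sigma_ix_i>0\}\subseteq S$. The point $(x,z,q(x))$ with $z^\sigma=\one_{S'}$ lies in $\X_Q$. Validity gives $2w^\top Qx-q(x)\le c_0+c(S')\le c_0+c(S)$.
\end{proof}

The next lemma shows that a test on the small sets $R$ either refutes \eqref{eq:cut} or proves it up to the factor $k/r$.

\begin{lemma}\label{lem:test}
Let $Q$ have rank at most $k$, let $1\le r\le k$, and put $\rho=k/r$. Given an inequality \eqref{eq:cut}, let $\prec$ list the indices by nonincreasing $c_i$. Consider the conditions
\begin{equation}\label{eq:test}
h(R^+)\le c_0+\rho\,c(R)\qquad\text{for all }R\text{ with }|R|\le r.
\end{equation}
\begin{itemize}
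\item[(a)] If \eqref{eq:test} holds, then $\rho t\ge\ell(x,z)$ on $\Pc^r_{\sigma,\prec}$.
\item[(b)] If \eqref{eq:test} fails for some $R$, then a point of $\X_Q$ violates \eqref{eq:cut}. For rational data, such a point can be computed from $R$ in polynomial time.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a solution of \eqref{eq:system}. If $\lambda_R>0$, apply the definition of $h(R^+)$ to $\rho x^R/\lambda_R$ and multiply by $\lambda_R/\rho$. This gives
\[
2w^\top Qx^R-\rho t_R\le\frac{\lambda_R}{\rho}h(R^+)\le\lambda_R\Big(\frac{c_0}{\rho}+c(R)\Big).
\]
The same holds if $\lambda_R=0$, since then $Qx^R=0$. Summing over $R$ gives
\[
2w^\top Qx-\rho t\le c_0/\rho+c^\top z^\sigma.
\]
Finally, \eqref{eq:test} for $R=\emptyset$ gives $c_0\ge h(\emptyset)\ge0$, so $c_0/\rho\le c_0$.

(b) Let $x$ attain $h(R^+)$. The vector $Qx$ lies in the cone generated by the vectors $\operatorname{sign}(x_i)Qe_i$, which span a space of dimension at most $k$. By Carath\'eodory's theorem there is an $x'$ with $Qx'=Qx$ and at most $k$ nonzero entries, each with the sign of the corresponding entry of $x$. In particular $q(x')=q(x)$. The set $S=\{i:\sigma_ix'_i>0\}$ satisfies $S\subseteq R^+$ and $|S|\le k$.

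We claim that $c(S)\le\rho\,c(R)$. If $|R|<r$, then $S\subseteq R$. If $|R|=r$, then $R$ carries the $r$ largest costs in $R^+$, so
\[
c(S)\le c(R)+(k-r)\min_{i\in R}c_i\le\frac kr\,c(R).
\]
Hence $2w^\top Qx'-q(x')=h(R^+)>c_0+c(S)$. The point $(x',z,q(x'))\in\X_Q$ with $z^\sigma=\one_S$ therefore violates \eqref{eq:cut}. Finding $x$ is a convex quadratic program, which is solvable exactly in polynomial time \cite{KTK}. Finding $x'$ is Gaussian elimination.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q\succeq0$ have rank at most $k$ and let $1\le r\le k$. Then $\clconv(\X_Q)\subseteq\Rel^r_Q$, and
\[
(x,z,t)\in\Rel^r_Q\quad\Longrightarrow\quad\Big(x,\,z,\,\frac kr\,t\Big)\in\clconv(\X_Q).
\]
\end{theorem}
\begin{proof}
The inclusion is Proposition~\ref{prop:valid}. Let $(x,z,t)\in\Rel^r_Q$ and let \eqref{eq:cut} be valid for $\X_Q$. By Lemma~\ref{lem:test}(b), the conditions \eqref{eq:test} hold. By Lemma~\ref{lem:test}(a), $(k/r)t\ge\ell(x,z)$. Lemma~\ref{lem:dual} completes the proof.
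\end{proof}

\paragraph{Connections with earlier works}
The two remarks below compare Theorem~\ref{thm:main} with the results of \cite{CCGH}, first in rank one and then in rank two.

\begin{remark}[Rank one]
Let $Q=dd^\top$ and $k=r=1$, so that $\Rel^1_Q$ is the hull. We check that it is given by \eqref{eq:rankone}. The case $d^\top x=0$ is trivial, and by symmetry we may assume $d^\top x>0$.

If $\sigma_id_i<0$ for some $i$, put all the weight on $R=\emptyset$. Then \eqref{eq:system} is solvable whenever $t\ge(d^\top x)^2$. Otherwise $\sigma$ agrees with the signs of $d$ on $\supp(d)$. Let $\mu=\min\{1,z^\sigma(\supp(d))\}$, which is the first denominator in \eqref{eq:rankone}. Spread weight $\mu$ over the singletons in $\supp(d)$, with $d^\top x^R$ proportional to $\lambda_R$, and put the remaining weight on $x^\emptyset=0$. This solves \eqref{eq:system} whenever $t\ge(d^\top x)^2/\mu$. If $\supp(d)$ comes first in the order, only those singletons can have $d^\top x^R>0$, and Cauchy--Schwarz shows that this bound on $t$ is necessary.
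\end{remark}

\begin{remark}[Rank-one inequalities have an unbounded gap]
The relaxation in \cite[Corollary 1]{CCGH} uses $t\ge\langle Q,X\rangle$ and imposes \eqref{eq:rankone} for every $d$, with $d^\top Xd$ on the left. It implies the copositive and semidefinite inequalities of that paper. For $0<\varepsilon<1$, take
\[
q(x)=(x_1-x_2)^2+\varepsilon x_1^2,\qquad x=(0,1),\qquad z=(0,\varepsilon),\qquad X=\varepsilon^{-1}\one\one^\top+e_2e_2^\top.
\]
Then $d^\top Xd=(d_1+d_2)^2/\varepsilon+d_2^2$. It suffices to check vectors with $d_2>0$. For them the right side of \eqref{eq:rankone} is $d_2^2/\varepsilon$ if $d_1\ge0$, and $d_2^2$ if $d_1<0$. So all rank-one inequalities hold, and they admit $t=\langle Q,X\rangle=2$.

Now use \eqref{eq:system} with $r=1$, $\sigma=\one$ and $1\prec2$. Since $z_1=0$ and $Q\succ0$, we have $x^{\{1\}}=0$. The first coordinates of $x^{\{2\}}$ and $x^\emptyset$ are nonpositive and sum to zero, so both vanish. As $x^\emptyset_2\le0$, we get $x_2^{\{2\}}\ge1$ and hence $t\ge1/\varepsilon$.
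\end{remark}

\paragraph{The one-sided and lifted sets}
Two further sets are studied in \cite{CCGH}. The set $\X_Q^-$ omits the constraints $x_iz_i\ge0$. The set $\bar\X$ consists of the triples $(x,X,z)$ that satisfy the sign constraints, with $z$ binary, $X$ symmetric and $X\succeq xx^\top$.

\begin{corollary}
(a) Theorem~\ref{thm:main} holds for $\X_Q^-$ with $\bigcap_\prec\Pc^r_{\one,\prec}$ in place of $\Rel^r_Q$.

(b) Let $r\le n$. In \eqref{eq:system}, replace the constraints involving $Q$ or the epigraph variables by $x=\sum_Rx^R$ and $X\succeq\sum_Rx^R(x^R)^\top/\lambda_R$, where $x^R=0$ if $\lambda_R=0$. These systems are valid for $\bar\X$. If $(x,X,z)$ satisfies all of them, then $(x,\frac nrX,z)\in\clconv(\bar\X)$.
\end{corollary}
\begin{proof}
Validity follows as in Proposition~\ref{prop:valid}. For (a), note that raising $z_i$ to $1$ preserves feasibility in $\X_Q^-$. A valid inequality with $\beta_i>0$ therefore remains valid, and becomes stronger, when $\beta_iz_i$ is replaced by $\beta_i$. So only $\sigma=\one$ is needed.

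For (b), every valid inequality for $\bar\X$ reads $\langle Q,X\rangle\ge\ell(x,z)$ with $Q\succeq0$ and $\ell$ affine. Then $t\ge\ell(x,z)$ is valid for $\X_Q$, and $(x,z,\langle Q,X\rangle)\in\Rel^r_Q$. Apply Theorem~\ref{thm:main} with $k=n$.
\end{proof}

\section{Cut generation}\label{sec:sep}

The set $\Rel^r_Q$ is an intersection of exponentially many systems, so it has to be used through cutting planes. We define the task without reference to a particular relaxation.

\medskip\noindent\textbf{$\rho$-separation.} Given rational $Q\succeq0$, $\bar x\in\R^n$, $\bar z\in(0,1)^n$ and $\epsilon>0$, find an affine function $\ell$ such that $t\ge\ell(x,z)$ is valid for $\X_Q$ and $\ell(\bar x,\bar z)\ge\phi(\bar x,\bar z)/\rho-\epsilon$.

\medskip\noindent Let $\Lambda$ be the encoding length of the input. The restriction to interior points $\bar z$ keeps $\phi$ finite.

\begin{theorem}\label{thm:sep}
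For matrices of rank at most $k\le n$ and $1\le r\le k$, $(k/r)$-separation can be solved in time $n^r\Lambda^{O(1)}$, where the implied constant is absolute. The cut produced is implied by one of the systems \eqref{eq:system}.
\end{theorem}
\begin{proof}
Put $\rho=k/r$. For $\theta=(w,\beta,\beta_0)$, let $\ell_\theta(x,z)=2w^\top Qx+\beta^\top z+\beta_0$ and $v(\theta)=\ell_\theta(\bar x,\bar z)$. Let $D$ be the closed convex set of those $\theta$ for which $t\ge\ell_\theta$ is valid. By Lemma~\ref{lem:dual}, $\phi(\bar x,\bar z)=\sup_Dv\ge0$.

We first bound a maximizer. Let $\delta=\min_i\min\{\bar z_i,1-\bar z_i\}$, and let $\theta\in D$ satisfy $v(\theta)\ge0$. In the notation \eqref{eq:convert} we have $c_0\ge0$ and
\[
q(w)\le c_0+c([n])\le\frac{c_0+c^\top\bar z^\sigma}{\delta}\le\frac{2w^\top Q\bar x}{\delta}\le\frac{2\sqrt{q(w)q(\bar x)}}{\delta}.
\]
So $q(w)$ and $c_0+c([n])$ are at most $4q(\bar x)/\delta^2$. We may take $w$ in the range of $Q$, whose positive eigenvalues are at least $2^{-\Lambda^{O(1)}}$. Hence the supremum is attained at a point $\theta^*$ of norm at most $2^{\Lambda^{O(1)}}$.

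Membership in $D$ means that $\|\Pi_z(Q^{1/2}w)\|^2+\beta^\top z+\beta_0\le0$ for every binary $z$. Here $\Pi_z$ is the projection onto the image under $Q^{1/2}$ of the orthant prescribed by $z$. Projections are nonexpansive, so these functions and $v$ have Lipschitz constant $2^{\Lambda^{O(1)}}$ near $\theta^*$. Lowering $\beta^*_0$ by $\min\{\epsilon,1\}/2$ thus gives the center of a ball $\mathcal B\subseteq D$ of radius $2^{-\Lambda^{O(1)}}$ on which $v\ge\phi(\bar x,\bar z)-\epsilon$.

Run the central-cut ellipsoid method \cite{GLS}, starting from a ball of radius $2^{\Lambda^{O(1)}}$ that contains $\mathcal B$. At each center $\theta$, test \eqref{eq:test} by solving at most $n^r+1$ convex quadratic programs. If the test fails, Lemma~\ref{lem:test}(b) gives a point of $\X_Q$, and hence a linear inequality that separates $\theta$ from $D$. If it succeeds, record $\theta$ and keep the halfspace $\{\theta':v(\theta')\ge v(\theta)\}$.

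The ball $\mathcal B$ survives every cut until a center with $v(\theta)\ge\phi(\bar x,\bar z)-\epsilon$ is recorded. By the volume bound this happens within $\Lambda^{O(1)}$ iterations. Return $\ell_\theta/\rho$ for the best recorded center. It is valid by Lemma~\ref{lem:test}(a).
\end{proof}

\section{Optimality of the trade-off}\label{sec:lower}

The following two theorems apply to all relaxations, not only to those of \S\ref{sec:hull}.

\begin{theorem}\label{thm:time}
Let $\rho=\rho(k)$ be a positive integer computable in time polynomial in $k$. Suppose that one algorithm solves $\rho(k)$-separation for all $k$ and all matrices of rank at most $k$.
\begin{itemize}
\item[(a)] If $\rho(k)=o(k)$ and the running time is $F(k)\Lambda^{O(1)}$ for some function $F$, then the clique problem has a randomized fixed-parameter algorithm.
\item[(b)] If, for some $\varepsilon\in(0,1)$, $\rho(k)\le k^{1-\varepsilon}$ and the running time is $\Lambda^{O((k/\rho)^{1-\varepsilon})}$, then 3-SAT with $m$ clauses has a randomized algorithm with running time $2^{O(m^{1-\varepsilon'})}$ for some $\varepsilon'>0$.
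\end{itemize}
\end{theorem}

The conclusion of (a) would collapse W[1] to randomized FPT. Excluding the conclusion of (b) is a weaker assumption than the randomized exponential time hypothesis; see \cite{SH} for a recent discussion of such weakenings.

\begin{theorem}\label{thm:size}
There is an absolute constant $\delta>0$ with the following property. Let $\rho\ge1$ and $k\ge1000\rho$. For infinitely many $n$ there is an $n\times n$ matrix $Q\succeq0$ of rank at most $k$ such that no $\rho$-relaxation of $\X_Q$ is the projection of a linear matrix inequality of order less than $n^{\delta k/\rho}$.
\end{theorem}

Theorem~\ref{thm:size} also covers linear and conic quadratic formulations, since these can be written as block diagonal matrix inequalities.

\subsection{From sparse solutions to sign indicators}

Both theorems rest on an embedding of a linear system $G\xi=g$, $\xi\in\R^N_+$, with any number of rows. The rank of the resulting matrix depends only on a sparsity threshold $L$. The proof uses the neighborliness of the moment curve, as in sparse nonnegative recovery \cite{DT}. Put $n=2N+1$, and for $J\subseteq[N]$ let
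\[
\omega_J(z)=\frac1L+\frac1L\sum_{j\in J}z_j+\sum_{j\in[n]\setminus J}z_j .
\]

\begin{proposition}\label{prop:embed}
Let $G$ and $g$ be integral, let $G\xi=g$ have a real solution, and let $L\ge1$ be an integer. In time polynomial in $L$ and the input size, one can construct an $n\times n$ matrix $Q\succeq0$ of rank at most $3L+3$ and a vector $\bar x$ with $q(\bar x)=1$. With probability at least $0.99$ they have the following properties.
\begin{itemize}
\item[(a)] If a nonnegative solution has support $S$, then $(x,\one_S,1)\in\X_Q$ for some $x$ with $Qx=Q\bar x$.
\item[(b)] If no nonnegative solution with at most $L$ nonzero entries is supported in $J\subseteq[N]$, then $t\ge2\mu\,\bar x^\top Qx-\mu^2\omega_J(z)$ is valid for $\X_Q$ for every $\mu\ge0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $V=(j^i)$, with $0\le i\le2L$ and $j\in[N]$. Let $T$ have $L+1$ rows and independent entries, uniform in $[100(L+1)2^N]$. For each set of at most $L$ columns of $G$, we require $T$ to be injective on the span of $g$ and those columns. Each requirement holds if a certain nonzero polynomial of degree at most $L+1$ in the entries of $T$ does not vanish. By the Schwartz--Zippel lemma, all of them hold with probability at least $0.99$.

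Write $x=(u,v,s)\in\R^N\times\R^N\times\R$ and define
\[
Ax=\big(V(u+v),\ T(Gv-sg)\big),\qquad q(x)=s^2+M\|Ax\|^2,
\]
with $M$ to be chosen below. The rank is at most $1+(2L+1)+(L+1)$. For a real solution $\xi$, put $x(\xi)=(\xi,-\xi,-1)$. Then $Ax(\xi)=0$, so $q(x(\xi))=1$ and $x(\xi)^\top Qx=-s$ for all $x$. Let $\bar x=x(\bar\xi)$ for any rational solution $\bar\xi$. The point $x(\xi)$ proves (a).

For (b), take $\sigma=\one$ and $w=\bar x$. Let $S\subseteq J$ with $|S|\le L$. We claim that no $x\in C_S$ has $s=-1$ and $Ax=0$. Suppose one does. The polynomial $\pi(y)=\prod_{i\in S}(y-i)^2$ has degree at most $2L$, so $\sum_j(u_j+v_j)\pi(j)=0$. For $j\notin S$ we have $\pi(j)>0$ and $u_j,v_j\le0$, and hence $v_j=0$. So $\xi=-v$ is nonnegative and supported in $S$, and $T(g-G\xi)=0$. Injectivity gives $G\xi=g$, contrary to the assumption on $J$.

The linear program $\min\{\|Ax\|_\infty:x\in C_S,\ s=-1\}$ therefore has a positive value. By Cramer's rule this value is at least $2^{-K}$, where $K$ is an explicit polynomial in the encoding length of $A$, independent of $S$ and $J$. Take $M=4^KL$. Then $q(x)\ge Ls^2$ on $C_S$, and so
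\[
h(S)\le\max_s\,(-2s-Ls^2)=1/L\le\omega_J(\one_S).
\]
Every other set $S\subseteq[n]$ has $h(S)\le q(\bar x)=1\le\omega_J(\one_S)$. Replacing $w$ by $\mu\bar x$ multiplies $h$ by $\mu^2$, and Lemma~\ref{lem:dual} gives (b).
\end{proof}

\subsection{Running time}

Let $\Gap(p,L)$ be the following promise problem for integral systems $G\xi=g$. In a yes-instance, some nonnegative solution has at most $p$ nonzero entries. In a no-instance, no nonnegative solution has at most $L$ nonzero entries.

\begin{proposition}\label{prop:transfer}
Let $p\ge2$, $k\ge50\rho p$ and $L=\lceil15\rho p\rceil$. Then $\Gap(p,L)$ can be solved with error probability at most $0.01$ by polynomially many calls to $\rho$-separation in rank at most $k$. The remaining work is polynomial in $L$, the input size and the length of the answers.
\end{proposition}
\begin{proof}
If $G\xi=g$ has no real solution, answer no. Otherwise apply Proposition~\ref{prop:embed}, noting that $3L+3\le k$. Define
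\[
Z=\Big\{z\in\Big[\frac1{4nL},\frac12\Big]^n:\ \sum_{j\le N}z_j\le1,\ \ \sum_{j>N}z_j\le\frac1L\Big\}.
\]
In a no-instance, use Proposition~\ref{prop:embed}(b) with $J=[N]$ and $\mu=L/3$. Since $\omega_J\le3/L$ on $Z$, we get $\phi(\bar x,z)\ge L/3\ge5\rho p$ on $Z$.

In a yes-instance, let $S$ be the support of a solution with $|S|\le p$, and let $x$ be as in Proposition~\ref{prop:embed}(a). Consider the box with $z_j\in[\frac1{4p},\frac1{2p}]$ for $j\in S$ and $z_j\in[\frac1{4nL},\frac1{2nL}]$ otherwise. It lies in $Z$. For $z$ in the box and $\lambda=1/(4p)$, the vector $z'=(z-\lambda\one_S)/(1-\lambda)$ lies in $[0,1]^n$. Thus
\[
(x,z,4p)=\lambda\,(x/\lambda,\one_S,1/\lambda^2)+(1-\lambda)\,(0,z',0)\in\clconv(\X_Q).
\]
By Lemma~\ref{lem:dual}, $\phi$ depends on $x$ only through $Qx$. So $\phi(\bar x,z)\le4p$ on the box.

Run the ellipsoid method in $z$-space. A center outside $Z$ is cut off by a constraint of $Z$. At a center $\bar z\in Z$, call the separation algorithm with $\epsilon=1$. If $\ell(\bar x,\bar z)\le4p$, answer yes. This cannot happen in a no-instance, where $\ell(\bar x,\bar z)\ge5p-1>4p$. Otherwise keep the halfspace $\ell(\bar x,z)\le4p$, which contains the box in a yes-instance. Answer no if this halfspace is empty or the volume falls below $(4nL)^{-n}$.
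\end{proof}

It remains to show that $\Gap(p,L)$ is hard even when $L$ is far larger than $p$.

\begin{proposition}\label{prop:hard}
The following randomized reductions exist, each with error probability at most $0.05$.
\begin{itemize}
\item[(a)] Let $\kappa\ge2$, $p=(3\kappa^3)^\kappa\binom{\kappa+1}2$ and $L\ge p$. Deciding whether a graph on $V$ vertices has a $\kappa$-clique reduces to $\Gap(p,L)$ in time $F(\kappa,L)V^{O(1)}$, for a computable function $F$.
\item[(b)] Fix $\eta\in(0,1)$ and $\Delta\ge1$. Let $m$ be large and let $3\le p\le L\le m^{1/10}$. Consider 3-CNF formulas with $m$ clauses in which each variable occurs in at most $\Delta$ clauses. Distinguishing satisfiable formulas from those in which every assignment violates at least $\eta m$ clauses reduces to $\Gap(p,L)$ in time $2^{O(m/p)}$.
\end{itemize}
\end{proposition}

The two parts are proved in Appendices~\ref{app:clique} and~\ref{app:sat}.

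\begin{proof}[Proof of Theorem~\ref{thm:time}]
(a) Given $\kappa$, take $p$ from Proposition~\ref{prop:hard}(a). Since $\rho(k)=o(k)$, we can find $k$ with $k\ge50\rho(k)p$. Then $k$ and $L=\lceil15\rho(k)p\rceil$ depend only on $\kappa$. Combine Propositions~\ref{prop:hard}(a) and~\ref{prop:transfer}.

(b) Dinur's PCP theorem \cite{Dinur}, with the degree reduction of \cite{PY}, gives constants $\eta,\Delta$ and a polynomial-time reduction from 3-SAT with $m_0$ clauses to the problem of Proposition~\ref{prop:hard}(b), with $m=m_0(\log m_0)^{O(1)}$. Take $k=\lfloor m^{1/10}\rfloor$, $p=\lfloor k/(50\rho(k))\rfloor$ and $L=\lceil15\rho(k)p\rceil$. Then $p=\Omega(m^{\varepsilon/10})$. The separation instances have length $2^{O(m/p)}$, so the total time is
\[
2^{O(m/p)\,p^{1-\varepsilon}}=2^{O(m^{1-\varepsilon^2/10})}.\qedhere
\]
\end{proof}

\subsection{Size of formulations}

The psd rank of a nonnegative matrix is the least $s$ such that its entries can be written as $\langle A_i,B_j\rangle$ with positive semidefinite matrices of order $s$. We use two known facts.
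\begin{itemize}
\item[(F1)] Let a set be the projection of a linear matrix inequality of order $s$. Any matrix of slacks of points of the set in valid linear inequalities has psd rank at most $s+1$. This is the semidefinite factorization theorem \cite{GPT}. It follows from conic duality after restriction to the minimal face.
\item[(F2)] Let $f:\{0,1\}^m\to\R_+$ not be a sum of squares of polynomials of degree at most $D$. For $U\ge2m$, the matrix $(f(b_I))$, indexed by the $m$-subsets $I\subseteq[U]$ and the vectors $b\in\{0,1\}^U$, has psd rank at least $C_f\,(U/\log U)^{D/2}$. Here $C_f>0$ depends only on $f$ \cite[Theorem 1.8]{LRS}.
\end{itemize}

Our function $f$ comes from Tseitin's contradiction modulo a prime \cite{BGIP}. Let $p\ge20$, let $P>p$ be prime, and let $E$ be the edge set of the complete graph on $[p]$. For $y\in\Z_P^E$ put
\[
\dv_v(y)=\sum_{w>v}y_{vw}-\sum_{w<v}y_{wv}.
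\]
These values sum to zero, so at least one of the $p$ equations $\dv_v(y)=1$ fails.

We encode each $y_e$ by $B$ bits, where $B=2^j-1\ge P$. Let $\mathcal H\subseteq\mathbb F_2^B$ be the Hamming code, and identify $\Z_P$ with $[P]$. A string in the coset $\mathcal H+e_i$, $i\in[P]$, encodes the value $i$. All other strings encode zero. For $m=B|E|$, let $\viol:\{0,1\}^m\to\Z$ count the equations that the encoded values violate. Then $\viol\ge1$.

\begin{proposition}\label{prop:sos}
For every $\tau>0$, the function $\viol-\tau$ is not a sum of squares of polynomials of degree at most $D=\lfloor B\lfloor p^2/13\rfloor/4\rfloor$.
\end{proposition}

The proof is in Appendix~\ref{app:sos}. Note that $D=\Omega(Bp^2)$, however large $P$ is.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take $p=\lfloor k/(50\rho)\rfloor$, $L=\lceil15\rho p\rceil$ and a prime $P>L!$. Let $U$ be large. A \emph{label} of a vertex $v$ assigns an address in $[U]$ to each of the $(p-1)B$ bit positions on the edges at $v$. There are $N=pU^{(p-1)B}$ labels in total.

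Let $G\xi=g$ be the following system for weights on the labels. The weights at each vertex sum to $1$. For each edge $vw$ and each $B$-tuple of addresses, the labels of $v$ and the labels of $w$ that put this tuple on $vw$ have equal total weight. An $m$-subset $I\subseteq[U]$, listed in increasing order, gives an address to every bit position. It thus defines a $0/1$ solution, whose support $S_I$ has $p$ elements.

For $b\in\{0,1\}^U$, let $J_b$ be the set of labels whose addressed bits satisfy the equation of their vertex. We claim that $J_b$ supports no nonnegative solution with at most $L$ nonzero entries. Otherwise there is such a solution $\xi$ whose columns are linearly independent. The coefficients are $0$ or $\pm1$, so by Cramer's rule $K\xi$ is integral for some integer $K$ with $1\le K\le L!$. Multiply the equation of each label by its weight in $K\xi$, and add the results in $\Z_P$. The left sides cancel, by the edge constraints. The right sides add up to $Kp$, which is nonzero modulo $P$. This proves the claim.

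Take $Q$ and $\bar x$ with the properties in Proposition~\ref{prop:embed}, and let $\Rel$ be a $\rho$-relaxation. Part (b) of that proposition with $\mu=\rho$ shows that
\[
t-2\bar x^\top Qx+\rho\,\omega_{J_b}(z)\ge0
\]
is valid for $\Rel$. Part (a) gives a point $(x,\one_{S_I},1)\in\Rel$ with $\bar x^\top Qx=1$. Its slack in this inequality is $\rho\,\omega_{J_b}(\one_{S_I})-1=\rho f(b_I)$, where
\[
f=\Big(1-\frac1L\Big)\viol-\Big(\frac1\rho-\frac{p+1}L\Big).
\]
We have $f\ge0$ because $\viol\ge1$. The second bracket is positive, so Proposition~\ref{prop:sos} applies. By (F1) and (F2), a formulation of $\Rel$ of order $s$ satisfies
\[
s+1\ge C_f\,(U/\log U)^{D/2}.
\]
For large $U$ we have $n=2N+1\le U^{pB}$. Since $D=\Omega(Bp^2)$, we conclude that $s\ge n^{\Omega(p)}=n^{\Omega(k/\rho)}$, with absolute constants.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
The rank-one hull of \cite{CCGH} is the first case of a family of conic quadratic relaxations that applies to every convex quadratic function. The family attains the factor $k/r$ in time $n^r$ times a polynomial. Under the assumptions of \S\ref{sec:lower}, linear growth in the rank is the best possible in polynomial time, and the exponent cannot be lowered to $r^{1-\varepsilon}$.

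One gap remains. Our relaxation is used through cutting planes, and we have not matched Theorem~\ref{thm:size} by a single formulation of size $n^{O(k/\rho)}$ for all $\rho$. We do not know whether such a formulation exists.

\appendix

\section{Proof of Proposition~\ref{prop:hard}(a)}\label{app:clique}

We hash the vertices of a clique one after another. The hash functions lose almost no information on small sets; they form a lossless condenser in the sense of \cite{CRVW}.

\paragraph{Hash functions}
Let $D=3\kappa^3$ and $W=200\cdot2^DL^3V$. Draw independent uniformly random maps $\Phi_1,\dots,\Phi_D:[W]\times[V]\to[W]$. For a set $Y$ of $l\le L$ arguments, reveal the $Dl$ values one at a time. Each repeats an earlier value of the same map with conditional probability at most $L/W$. So at least $3l$ repetitions occur with probability at most $2^{Dl}(L/W)^{3l}$. There are at most $W^{2l}$ such sets. Hence, with probability at least $0.99$,
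\begin{equation}\label{eq:lossless}
\sum_{j=1}^D\big(|Y|-|\Phi_j(Y)|\big)\le3|Y|\qquad\text{whenever }|Y|\le L.
\end{equation}
Let $\mu$ be a distribution on at most $L$ arguments. Decode a value of $\Phi_j$ to its most likely preimage under $\mu$. The error probability is
\[
\int_0^1\big(|Y_\tau|-|\Phi_j(Y_\tau)|\big)\,d\tau,\qquad Y_\tau=\{\mu>\tau\}.
\]
Since $\int_0^1|Y_\tau|\,d\tau=1$, inequality \eqref{eq:lossless} shows that some $j$ has error probability at most $3/D$.

\paragraph{The system}
The unknowns are the entries of $p=D^\kappa\binom{\kappa+1}2$ probability distributions. For each $\alpha\in[D]^\kappa$ and $i\in[\kappa]$ there is a distribution $\mu_{\alpha,i}$ on triples $(w,y,o)\in[W]\times[V]\times[W]$. For each $\alpha$ and $i<j$ there is a distribution $\nu_{\alpha,i,j}$ on triples $(y,y',o)$, where $y,y'$ are adjacent vertices and $o\in[W]$. We impose the following linear equations.
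\begin{itemize}
\item[(i)] The law of $(w,y)$ under $\mu_{\alpha,i}$ depends only on $i$ and $\alpha_1,\dots,\alpha_{i-1}$.
\item[(ii)] For $i<\kappa$, the law of $(\Phi_{\alpha_i}(w,y),o)$ under $\mu_{\alpha,i}$ equals the law of $(w,o)$ under $\mu_{\alpha,i+1}$. Under $\mu_{\alpha,\kappa}$, we have $\Phi_{\alpha_\kappa}(w,y)=o$ with probability one.
\item[(iii)] The laws of $(y,o)$ and $(y',o)$ under $\nu_{\alpha,i,j}$ equal the laws of $(y,o)$ under $\mu_{\alpha,i}$ and $\mu_{\alpha,j}$, respectively.
\end{itemize}

\paragraph{Completeness}
Given a clique $y_1,\dots,y_\kappa$, put $w_1=1$, $w_{i+1}=\Phi_{\alpha_i}(w_i,y_i)$ and $o=w_{\kappa+1}$. The point masses at $(w_i,y_i,o)$ and $(y_i,y_j,o)$ form a solution with $p$ nonzero entries.

\paragraph{Soundness}
Assume \eqref{eq:lossless}, and take a solution with at most $L$ nonzero entries. By (i) we can choose $\alpha_1,\dots,\alpha_\kappa$ in turn, together with decoders $\Psi_i$, so that $\Psi_i(\Phi_{\alpha_i}(w,y))\ne(w,y)$ has probability at most $3/D$ under $\mu_{\alpha,i}$. Define functions of $o$ by
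\[
w_{\kappa+1}(o)=o,\qquad(w_i(o),y_i(o))=\Psi_i(w_{i+1}(o)).
\]
By (ii) and downward induction, $(w,y)\ne(w_i(o),y_i(o))$ has probability at most $3(\kappa-i+1)/D$ under $\mu_{\alpha,i}$. The law of $o$ is the same in all distributions with this $\alpha$. By (iii), the vertices $y_i(o)$ and $y_j(o)$ are therefore adjacent except with probability at most $6\kappa/D$. Since $\binom\kappa2\,6\kappa/D<1$, some $o$ gives a clique. \qed

\section{Proof of Proposition~\ref{prop:hard}(b)}\label{app:sat}

We split the formula into blocks, as in \cite{Man}. We then destroy the unwanted small solutions by random sparsification, in the spirit of the high-girth reduction of \cite{FV}.

\paragraph{Blocks}
Assign the clauses independently and uniformly to $p$ blocks. Call two clauses adjacent if they share a variable. There are at most $3\Delta m/2$ adjacent pairs. The number of them that join two given blocks has mean at most $3\Delta m/p^2$ and variance $O(m)$. By Chebyshev's inequality, with probability $1-O(p^6/m)$ every block has at most $2m/p$ clauses and every two blocks are joined by at most $4\Delta m/p^2$ adjacent pairs. Assume this from now on; if it fails, output any instance.

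\paragraph{The system}
Put $d=\binom{p-1}2$ and $\gamma=\eta/(100\Delta)$. Let $H$ be the least power of $8$ with $H^{\gamma d}\ge2^{6m/p}$. Then $H\ge2^{m^{7/10}}$ and $H^d=2^{O(m/p)}$.

A \emph{label} of a block $v$ has two parts. The first is an assignment to the variables of $v$ that satisfies its clauses; there are at most $H^{\gamma d}$ of these. The second is a color in $[H]$ for each of the $d$ triples of blocks that contain $v$. Keep each label independently with probability $\pi=100p\,H^{-d/3}$.

The \emph{trace} on $\{v,w\}$ of a label of $v$ or $w$ consists of its values on the variables shared by $v$ and $w$, and its colors on the triples containing both. The unknowns are weights on the kept labels. The weights in each block must sum to $1$. For each pair $\{v,w\}$ and each trace, the labels of $v$ and of $w$ with this trace must have equal total weight. The system has size $2^{O(m/p)}$.

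\paragraph{Completeness}
Fix a satisfying assignment. Each coloring of the $pd/3$ triples then determines one label per block. Let $Y$ count the colorings for which all $p$ labels are kept. Any $j$ blocks meet at least $jd/3$ triples. So two independent uniform colorings give the same labels on these blocks with probability at most $H^{-jd/3}$. Therefore
\[
\frac{\mathbb E[Y^2]}{\mathbb E[Y]^2}\le\sum_{j=0}^p\binom pj\big(\pi H^{d/3}\big)^{-j}=\Big(1+\frac1{100p}\Big)^p\le e^{0.01}.
\]
Thus $Y>0$ with probability at least $0.99$, and then there is a solution with $p$ nonzero entries.

\paragraph{Soundness}
A \emph{mark} is a triple of blocks together with a color. Each label bears $d$ marks. Consider lists of $l\le L$ distinct labels that bear $\nu$ distinct marks in total. Such a list is determined by its blocks, its assignments, the first position at which each of its $dl$ marks occurs, and $\nu$ colors. So there are at most $(pH^{\gamma d}L^d)^lH^\nu$ of them. Each is kept with probability $\pi^l$. The probability that some list with $\nu<(\frac13-2\gamma)dl$ is kept is therefore at most
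\[
\sum_{l\ge1}dl\,\big(100p^2L^dH^{-\gamma d}\big)^l=o(1).
\]
Assume that no such list is kept.

Let $\mathcal A$ be the support of a nonnegative solution, with $|\mathcal A|=l\le L$. Every label in $\mathcal A$ has a \emph{partner} in each other block, meaning a label in $\mathcal A$ with the same trace. So a mark that occurs in $\mathcal A$ occurs in all three of its blocks, and its multiplicity is at least $3$. The multiplicities sum to $dl$, so their excesses over $3$ sum to $dl-3\nu\le6\gamma dl$. Call a mark \emph{ambiguous} if its multiplicity is at least $4$. Such a multiplicity is at most four times its excess, so the ambiguous marks have total multiplicity at most $24\gamma dl$. Hence some label $a_u\in\mathcal A$, in a block $u$, bears at most $24\gamma d$ ambiguous marks.

Choose a partner $a_v$ of $a_u$ in every block $v\ne u$. Suppose that the mark of $a_u$ on $\{u,v,w\}$ is not ambiguous. Then $a_w$ is the only label of block $w$ in $\mathcal A$ with this mark. The partner of $a_v$ in block $w$ bears the same mark, so it equals $a_w$. Thus the assignments of $a_v$ and $a_w$ agree on shared variables for all but $24\gamma d$ pairs of blocks.

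Give each variable its value from the chosen label of any block that contains it. A violated clause must belong to an adjacent pair that joins two disagreeing blocks. The number of violated clauses is therefore at most
\[
2\cdot24\gamma d\cdot\frac{4\Delta m}{p^2}\le96\gamma\Delta m<\eta m.
\]
So a formula in which every assignment violates at least $\eta m$ clauses yields a no-instance. \qed

\section{Proof of Proposition~\ref{prop:sos}}\label{app:sos}

Put $K=\lfloor p^2/13\rfloor$, so that $D\le BK/4$. Suppose that $\viol-\tau$ is a sum of squares of polynomials of degree at most $D$.

\paragraph{Removing the encoding}
For $y\in\Z_P^E$, let $e(y)\in\mathbb F_2^m$ carry the unit vector $e_{y_{vw}}$ on each edge $vw$. Evaluate the identity at $c+e(y)$ and average over $c\in\mathcal H^E$. The left side becomes the number of equations violated by $y$, minus $\tau$.

On the right, write a polynomial of degree at most $D$ as $g=\sum_A\hat g_A\psi_A$, where $\psi_A(b)=(-1)^{A\cdot b}$ and $A\in\mathbb F_2^m$ has weight at most $D$. Group these vectors $A$ by cosets $\mathcal C$ of $(\mathcal H^\perp)^E$, and fix a vector $A_{\mathcal C}$ in each group. Orthogonality gives
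\[
\mathbb E_c\,g(c+e(y))^2=\sum_{\mathcal C}\Big(\sum_{A\in\mathcal C}\hat g_A\,\psi_{A+A_{\mathcal C}}(e(y))\Big)^2 .
\]
The vector $A+A_{\mathcal C}$ lies in $(\mathcal H^\perp)^E$ and has weight at most $2D$. Nonzero words of $\mathcal H^\perp$ have weight $(B+1)/2$, so this vector is nonzero on at most $K$ edges. Let $\zeta=e^{2\pi i/P}$ and $\chi_\alpha(y)=\zeta^{\alpha\cdot y}$ for $\alpha\in\Z_P^E$. Each inner sum is then a linear combination of characters $\chi_\alpha$ with $|\supp(\alpha)|\le K$.

\paragraph{A positive functional}
We follow the construction of Grigoriev and Schoenebeck \cite{Grig,Scho}. For $\theta\in\Z_P^p$ let $(\nabla\theta)_{vw}=\theta_v-\theta_w$ for $v<w$. Then $\nabla\theta\cdot y=\sum_v\theta_v\dv_v(y)$. Call $\theta$ \emph{small} if $|\supp(\theta)|<p/3$. Two small vectors with the same gradient are equal. We may thus define a linear functional by
\[
\tilde{\mathbb E}\,\chi_\alpha=\begin{cases}\zeta^{\sum_v\theta_v}&\text{if }\alpha=\nabla\theta\text{ with }\theta\text{ small},\\0&\text{otherwise.}\end{cases}
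\]
We have $\tilde{\mathbb E}\,1=1$. The indicator of $\dv_v(y)=1$ is $\frac1P\sum_{j\in\Z_P}\zeta^{-j}\chi_{\nabla(je_v)}$, and it also has value $1$. So $\tilde{\mathbb E}$ maps the left side of the identity to $-\tau$.

It remains to show that $\tilde{\mathbb E}$ is nonnegative on the squares. Call two vectors $\alpha,\beta$ with at most $K$ nonzero entries equivalent if $\alpha-\beta=\nabla\theta$ for some $\theta$. In that case $\theta$ is constant on more than $2p/3$ vertices. Otherwise every vertex would differ from at least $p/3$ others, and $\nabla\theta$ would have at least $p^2/6>2K$ nonzero entries. Hence $\alpha-\beta=\nabla\theta^{\alpha\beta}$ for a unique small vector $\theta^{\alpha\beta}$.

Fix a member $\alpha_0$ of an equivalence class. For $\alpha,\beta$ in this class, the vector $\theta^{\alpha\beta}-\theta^{\alpha\alpha_0}+\theta^{\beta\alpha_0}$ has gradient zero. It vanishes at some vertex, so it is zero. Consequently
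\[
\tilde{\mathbb E}\,\Big|\sum_\alpha c_\alpha\chi_\alpha\Big|^2=\sum_{\text{classes}}\Big|\sum_{\alpha\text{ in the class}}c_\alpha\,\zeta^{\sum_v\theta_v^{\alpha\alpha_0}}\Big|^2\ge0 .
\]
Applying $\tilde{\mathbb E}$ to the identity gives $-\tau\ge0$, a contradiction. \qed

\end{document}
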